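# A short proof of the classification of non-special divisors of degree $g$ on Kummer extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camps Moreno, López and Matthews determined the effective non-special divisors of degree $g$ supported on the zeros of $x$ on the curve $x^m=\prod(y-\alpha_i)$. Earlier proofs use Weierstrass semigroups at several places or a Galois decomposition of Riemann–Roch spaces. We give a proof that uses neither. We write down one function for each $\alpha_i$. These functions exclude every divisor but one, up to permutation. The same functions show that the remaining divisor is non-special, because a differential cannot have a simple pole as its only pole.

## 1. The theorem

Let $K$ be a perfect field, for example $\mathbb F_q$. Let $m,r\ge 2$ be integers with $\operatorname{char}K\nmid m$, and let $\alpha_0,\dots,\alpha_{r-1}\in K$ be distinct. Consider the function field $F=K(x,y)$ defined by

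$$x^m=(y-\alpha_0)(y-\alpha_1)\cdots(y-\alpha_{r-1}). \tag{1}$$

Let $g$ be its genus, and let $P_i$ be the place $x=0,\ y=\alpha_i$. (If $m=1$ or $r=1$, then $g=0$ and there is nothing to classify.) A divisor $A$ is *non-special* if $\ell(A)=\deg A+1-g$.

For $0\le k\le r-1$, put

$$b_k=\#\{\,j\in\mathbb Z:\ 0<jr<km\,\}.$$

If $\gcd(m,r)=1$, then $b_k=\lfloor km/r\rfloor$.

**Theorem 1.** *An effective divisor $A=a_0P_0+\dots+a_{r-1}P_{r-1}$ is non-special of degree $g$ if and only if $(a_0,\dots,a_{r-1})$ is a permutation of $(b_0,\dots,b_{r-1})$.*

*In that case, $A-P$ is non-special of degree $g-1$ for every rational place $P$ outside the support of $A$.*

For $K=\mathbb F_q$ and $\gcd(m,r)=1$, this is the main theorem of Camps Moreno, López and Matthews [1, Theorem 8], together with its companion in degree $g-1$ [1, Theorem 12]. Section 3 recovers their exact formulation. Their constructions of LCD codes and of codes with prescribed hulls use these theorems only through their statements, and we do not change those constructions.

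### Previous proofs

*Weierstrass semigroups.* The proof in [1] rests on Matthews' generation theorem for Weierstrass semigroups at several places [7], and on the computation of the generators for Kummer extensions [2, 11]. Huang, Chen, Zhang and Zhao [4] apply this method to more general Kummer extensions. Mendoza, Navarro and Quoos [8] obtain a general criterion from the absolute maximal elements of generalized Weierstrass semigroups.

*Galois decomposition.* The simplest earlier proof that we know is due to Marques, da Silva and Tafazolian [6, §3]. They give a criterion for invariant divisors on arbitrary Kummer extensions, and deduce the classification in Theorem 1, also for $\gcd(m,r)>1$. Zhang and Zhao [13] extend this approach.

Specialized to (1), the argument of [6] runs as follows. Over a field containing the $m$-th roots of unity, Maharaj's theorem [5] splits $\mathcal L(A)$ into $m$ Riemann–Roch spaces of $K(y)$. Computing the $m$ restricted divisors gives

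$$\ell(A)=\sum_{t=0}^{m-1}\max\Big\{0,\ 1+\Big\lfloor\frac{-rt}{m}\Big\rfloor+\sum_i\Big\lfloor\frac{a_i+t}{m}\Big\rfloor\Big\}.$$

The condition $\ell(A)=1$ is then converted into a system of counting inequalities. A floor-sum identity forces these to be equalities, and the equalities are solved for the $a_i$.

Over $\mathbb C$, non-special divisors on the branch points of cyclic covers were studied earlier in connection with Thomae formulae. See Farkas and Zemel [3], and Zemel's criterion by cardinality conditions [12, Theorem 1.6].

### What is new

Theorem 1 is known, and our contribution is the proof. Its substantial half is non-speciality, which asserts that certain functions do *not* exist. The two methods above obtain this from a description of *all* functions with poles at the $P_i$, either through their pole orders or through a decomposition of $\mathcal L(A)$.

We show that no such description is needed. Non-speciality follows from the *existence* of $r$ explicit functions, and these are the same functions that prove the other half. The proof uses no semigroups, group action, constant field extension, or basis of functions or differentials. Its only inputs are the Riemann–Roch theorem and the ramification and genus of (1), which the proofs above also use. It applies unchanged to some extensions $F/K(y)$ that are not Galois (Section 4).

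Functions of the kind we use appear in [7, 11], where they exhibit elements of Weierstrass semigroups. Step 3 below is the necessity argument of [1], applied directly to these functions. The new step is Step 4.

## 2. The proof

We use two textbook facts.

**(a) The curve** [10, Proposition 6.3.1]. The field $K$ is the full constant field of $F$. The place $P_i$ is rational and is the only zero of $y-\alpha_i$, with $v_{P_i}(y-\alpha_i)=m$. With $d=\gcd(m,r)$,

$$2g=(m-1)(r-1)-(d-1).$$

It follows from (1) that the zero divisor of $x$ is $P_0+\dots+P_{r-1}$. It also follows that $x$ and $y$ have the same poles, and that $v_Q(y)=\frac mr\,v_Q(x)$ at each such pole $Q$.

**(b) Riemann–Roch** [10, §1.5]. Let $\Omega(A)$ be the space consisting of $0$ and the differentials $\omega$ with $(\omega)\ge A$. Then

$$\ell(A)=\deg A+1-g+\dim\Omega(A).$$

So $A$ is non-special exactly when $\Omega(A)=0$. For a rational place $P$, the formula gives $\dim\Omega(-P)=g=\dim\Omega(0)$. Hence *no differential has a simple pole at $P$ and no other pole*, as is also familiar from the residue theorem.

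**Proof of Theorem 1.** Number the $\alpha_i$ so that $a_0\le\dots\le a_{r-1}$. By the definition of $b_k$,

$$0=b_0\le b_1\le\dots\le b_{r-1}<m \qquad\text{and}\qquad b_k+1\ge km/r .$$

**Step 1: $\sum_k b_k=g$.** Of the $(m-1)(r-1)$ integer pairs $(j,k)$ with $0<j<m$ and $0<k<r$, exactly $d-1$ satisfy $jr=km$. By the symmetry $(j,k)\mapsto(m-j,r-k)$, half of the others satisfy $jr<km$. This number is $g$, by (a).

**Step 2: the functions.** For $0\le k\le r-1$, the function

$$h_k=\frac{\prod_{i<k}(y-\alpha_i)}{x^{\,b_k+1}} \qquad\text{has pole divisor}\qquad (b_k+1)(P_k+\dots+P_{r-1}). \tag{2}$$

Indeed, it can have poles only at the zeros and poles of $x$. Its order at $P_i$ is $-(b_k+1)$ if $i\ge k$, and $m-(b_k+1)\ge0$ if $i<k$. Its order at a pole $Q$ of $x$ is $(b_k+1-km/r)\,|v_Q(x)|\ge0$.

**Step 3: necessity.** Let $A$ be non-special of degree $g$. Then $\ell(A)=1$, so $\mathcal L(A)=K$. If $a_k>b_k$ for some $k$, then $a_i\ge b_k+1$ for all $i\ge k$, and (2) puts the non-constant function $h_k$ in $\mathcal L(A)$. Hence $a_k\le b_k$ for all $k$. Both sequences have sum $g$, so they are equal.

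**Step 4: sufficiency.** Let $A=\sum b_iP_i$, which has degree $g$ by Step 1. Suppose that $0\ne\omega\in\Omega(A)$. Put

$$n=\min_i\big(v_{P_i}(\omega)-b_i\big)\ \ge 0,$$

and let $k$ be the *largest* index at which the minimum is attained. The differential $\eta=x^{-n}h_k\,\omega$ has no pole outside the $P_i$. By (2),

$$
\begin{aligned}
v_{P_i}(\eta)&\ \ge\ b_i\ \ge\ 0 &&\text{for } i<k,\\
v_{P_k}(\eta)&\ =\ b_k-(b_k+1)\ =\ -1,\\
v_{P_i}(\eta)&\ \ge\ (b_i+1)-(b_k+1)\ \ge\ 0 &&\text{for } i>k.
\end{aligned}
$$

So $\eta$ has a simple pole at $P_k$ and no other pole, contradicting (b). Thus $A$ is non-special.

Finally, let $P$ be a rational place outside the support of $A$. The elements of $\mathcal L(A-P)\subseteq\mathcal L(A)=K$ are constants vanishing at $P$. Hence $\ell(A-P)=0=\deg(A-P)+1-g$. $\qquad\blacksquare$

## 3. The formulation of Camps Moreno, López and Matthews

Let $\gcd(m,r)=1$. In [1, Theorem 8], the divisors are described by the number of times each coefficient occurs. Put

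$$\gamma=m-1-\lfloor m/r\rfloor,\qquad l_j=r-\lfloor rj/m\rfloor,$$

$$s_j=l_j-l_{j+1}\quad(1\le j<\gamma),\qquad s_\gamma=l_\gamma-1 .$$

**Corollary 2** ([1, Theorem 8]). *A divisor supported on the $P_i$ is effective and non-special of degree $g$ if and only if it has the form*

$$\sum_{j=1}^{\gamma}\ j\sum_{i=1}^{s_j}P_{j,i},$$

*where the $P_{j,i}$ are distinct places among $P_0,\dots,P_{r-1}$. Moreover, $s_\gamma=\max\{1,\lfloor r/m\rfloor\}$. Up to renumbering the places, the divisor is $\sum_{k=1}^{r-1}\lfloor km/r\rfloor P_k$.*

The last form is stated in [1] for $r<m$. It holds for all $r$ coprime to $m$.

*Proof.* By Theorem 1, we need only count how often each value occurs among the $b_k=\lfloor km/r\rfloor$. The largest value is $b_{r-1}=\lfloor m-m/r\rfloor=\gamma$. For $1\le j\le\gamma$, we have $b_k\ge j$ exactly when $k>rj/m$, and this holds for $l_j-1$ indices $k\le r-1$. Taking differences, the value $j$ occurs $s_j$ times.

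If $r<m$, the $b_k$ are strictly increasing, so $s_\gamma=1$. If $r>m$, then $\gamma=m-1$ and $s_\gamma=r-1-\lfloor r-r/m\rfloor=\lfloor r/m\rfloor$. $\qquad\blacksquare$

The two special cases in [1, Corollaries 9 and 10] can also be read off.

* For the Hermitian curve, $(m,r)=(q+1,q)$ and $b_k=k$.
* For the norm–trace curve, $m=(q^t-1)/(q-1)$ and $r=q^{t-1}$. Then $km/r=k+(k-k/r)/(q-1)$. For $0<k<r$, this gives $b_k=k+\lfloor (k-1)/(q-1)\rfloor$, which is the $k$-th positive integer not divisible by $q$.

## 4. Beyond Kummer extensions

The proof never uses an automorphism of $F$, so the term $x^m$ in (1) can be perturbed.

**Proposition 3.** *Let $K$ be a perfect field of any characteristic, let $m,r\ge2$ be coprime, and let $\alpha_0,\dots,\alpha_{r-1}\in K$ be distinct. Let $\varphi\in K[x]$ have degree $m$ and be divisible by $x^{\,m-\lfloor m/r\rfloor}$. Suppose that the affine curve*

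$$\varphi(x)=(y-\alpha_0)\cdots(y-\alpha_{r-1})$$

*is smooth. Then Theorem 1 holds for its function field, with $P_i=(0,\alpha_i)$.*

*Proof.* This is a $C_{ab}$ curve with smooth affine part, so it is absolutely irreducible of genus $(m-1)(r-1)/2$ [9]. Thus Step 1 holds.

Since the $\alpha_i$ are distinct, $x$ is a local parameter at each $P_i$, and its zero divisor is $\sum P_i$. As before, $x$ and $y$ have the same poles $Q$, with $v_Q(y)=\frac mr v_Q(x)$. Finally,

$$v_{P_i}(y-\alpha_i)=v_{P_i}(\varphi(x))\ge m-\lfloor m/r\rfloor=b_{r-1}+1\ge b_k+1$$

for all $i$ and $k$. So (2) holds, and the rest of the proof is unchanged. $\qquad\blacksquare$

For example, the proposition applies to $y^q+y=x^m+x^{m-1}$ over $\mathbb F_{q^2}$ whenever $m>q$ and $\gcd(m,q)=1$. The two places above $y=0$ have ramification indices $m-1$ and $1$. So $F/K(y)$ is not Galois, even after extending constants, and Maharaj's decomposition does not apply to this extension.
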